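\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Continuous special exhaustions]{Continuous Special Exhaustions\\ of Parabolic Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Stein manifold is $S$-parabolic if it has a plurisubharmonic exhaustion that
is maximal outside a compact set, and $S^*$-parabolic if this exhaustion can be
chosen continuous. We prove that the two classes coincide in every dimension,
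which answers a question of Aytuna and Sadullaev. Both are characterized by a
condition from linear potential theory: some smooth strictly plurisubharmonic
exhaustion is the potential of a K\"ahler metric without a Green function. The
same condition therefore decides when the space of analytic functions is tamely
isomorphic to an infinite type power series space. In the last section we obtain
a sharp growth test, and show that Sibony--Wong manifolds and the complements of
zero sets of slowly growing entire functions are $S^*$-parabolic.
\end{abstract}

\maketitle

\section{Introduction}

For an open Riemann surface three properties are equivalent: subharmonic
functions that are bounded above are constant; there is no Green function; there
is a subharmonic exhaustion that is harmonic outside a compact set. The last one
is provided by the Evans--Selberg potentials \cite{SN}.

In several variables the first property, asked of plurisubharmonic (psh)
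functions, defines the \emph{parabolic} Stein manifolds. By a theorem of Aytuna,
Krone and Terzio\u{g}lu \cite{AKT}, these are the manifolds $X$ whose Fr\'echet
space $O(X)$ of analytic functions is isomorphic to $O(\C^n)$, $n=\dim X$. The
third property leads to the \emph{special exhaustions}: psh exhaustions $\rho$
with $(dd^c\rho)^n=0$ outside a compact set. Smooth ones underlie the value
distribution theory of Griffiths, King and Stoll \cite{GK,St}. Aytuna and
Sadullaev \cite{AS} call $X$ \emph{$S$-parabolic} if it has a special exhaustion,
and \emph{$S^*$-parabolic} if it has a continuous one. Their main theorem says
that $O(X)$ is tamely isomorphic to an infinite type power series space exactly
when $X$ is $S^*$-parabolic. They ask whether $S$-parabolicity implies
$S^*$-parabolicity (Problem~1 of \cite{AS}), and whether parabolicity implies
$S$-parabolicity (Problem~2). Later work has dealt with polynomials on such
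manifolds and with further examples \cite{AS2,SA,SS}, and to our knowledge both
questions have remained open for $n\ge2$. The regularization of psh exhaustions
with no Monge--Amp\`ere condition, which is a problem only outside the Stein
class, was recently studied in \cite{CX}.

The purpose of this paper is to answer the first question affirmatively, and to
replace the hypothesis of the tame isomorphism theorem by much weaker ones. We
show (Theorem~\ref{main}) that $X$ is $S^*$-parabolic as soon as it has a locally
bounded psh exhaustion $\varphi$, continuous or not, with
\[
\int^\infty\frac{dt}{m_\varphi(t)}=\infty,\qquad
m_\varphi(t)=\int_{\{\varphi<t\}}(dd^c\varphi)^n .
\]
The growth condition is sharp. We also show that $X$ is $S^*$-parabolic if and
only if it has a smooth strictly psh exhaustion $\sigma$ whose K\"ahler metric
$dd^c\sigma$ has no Green function. Thus the second and third properties of
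Riemann surfaces remain equivalent in all dimensions. We do not settle Problem~2
of \cite{AS}.

Direct smoothing does not give these results. A special exhaustion can be
smoothed on a compact set, but to join the result to the original function one
has to make the latter steeper. This multiplies the Monge--Amp\`ere mass, and
after infinitely many steps nothing bounds the mass. We use instead the following
fact (Theorem~\ref{key}). If $g<\psi$ is merely subharmonic for the metric
$dd^c\psi$, then there are psh functions, lying almost between $g$ and $\psi$,
whose Monge--Amp\`ere measure is close to the Laplacian of $g$. An exhaustion can
then be prolonged, with almost no gain of mass, by solving a linear Dirichlet
problem.

Several ideas in the proof of this fact are borrowed. That $L^1$ closeness does
not control Monge--Amp\`ere measures goes back to Cegrell and Lelong \cite{Ce,Le}.
Approximation by functions with many logarithmic poles is due to Poletsky and
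Nivoche \cite{Po,Ni}. Producing poles by solving a Monge--Amp\`ere equation and
applying the comparison principle is Demailly's method \cite{D2}.
Lemma~\ref{maps} is a crude form of Donaldson's quantitative transversality
\cite{Do}, Lemma~\ref{stab} follows the pattern of Ko\l odziej's estimates
\cite{Ko}, and the patching is Richberg's \cite{Ri}.

Section~2 introduces the notions to be compared and proves the elementary
implications. Section~3 contains the passage from subharmonic to psh functions.
In Section~4 we construct continuous special exhaustions and draw the consequence
for $O(X)$. Section~5 is devoted to examples and to the question that remains.

All manifolds are connected, and $X$ is always Stein of dimension $n$.

\section{Notions of parabolicity}

We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\MA(u)=(dd^cu)^n$, so
that $\MA(\log|z|)$ is the unit mass at $0\in\C^n$. We use freely the
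Chern--Levine--Nirenberg inequalities, and the convergence theorems, comparison
principle and relative capacity of Bedford and Taylor \cite{BT}. Every psh
function on $X$ is the limit of a decreasing sequence of smooth strictly psh
functions \cite[Theorem 5.5]{FN}. By $\widetilde\max(u,v)$ we denote a
regularized maximum. It is at least $\max(u,v)$, equals it where $|u-v|\ge1$, and
is smooth and strictly psh when $u$ and $v$ are.

\begin{definition}
$X$ is parabolic if every psh function on $X$ that is bounded above is constant.
It is $S$-parabolic if it has a psh exhaustion that is maximal outside a compact
set, and $S^*$-parabolic if it has a continuous one.
\end{definition}

Let $\omega$ be a K\"ahler form, complete or not. A smooth function $g$ is
(strictly) \emph{$\omega$-subharmonic} if $dd^cg\wedge\omega^{n-1}$ is nonnegative
(positive). The metric is called \emph{parabolic} if it has the following
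equivalent properties \cite[Theorem 5.1]{Gr}:
\begin{itemize}
\item subharmonic functions that are bounded above are constant;
\item the Green functions of an exhausting sequence of domains increase to
$+\infty$;
\item for every compact set there are compactly supported functions $\beta$, equal
to $1$ on it, with arbitrarily small energy
$\int d\beta\wedge d^c\beta\wedge\omega^{n-1}$.
\end{itemize}
Parabolicity is not affected by multiplying the metric by a constant or by
changing it on a compact set.

\begin{definition}
A smooth strictly psh exhaustion $\sigma$ of $X$ is recurrent if the metric
$dd^c\sigma$ is parabolic.
\end{definition}

A manifold with a recurrent exhaustion is clearly parabolic.

\begin{proposition}\label{easy}
Each of the following conditions implies the next one:

a) $X$ is $S$-parabolic;

b) $X$ has a locally bounded psh exhaustion $\varphi$ with
$\int^\infty dt/m_\varphi(t)=\infty$;

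c) $X$ has a recurrent exhaustion.
\end{proposition}

\begin{proof}
If $\rho$ is a special exhaustion and $\varphi=\max(\rho,0)$, then $\MA(\varphi)$
has compact support and $m_\varphi$ is bounded. So a) implies b).

Assume b), and let $\varphi_k\downarrow\varphi$ be smooth and strictly psh. Let
$\sigma$ be a smooth strictly psh exhaustion, $E=\{\sigma\le c\}$ a nonempty
sublevel set, and $\eps>0$. We claim that there is a smooth strictly psh
exhaustion $\sigma'$, equal to $\sigma$ on $E$ and greater than $c$ elsewhere,
and a cutoff function equal to $1$ on $E$ whose energy for $dd^c\sigma'$ is less
than $\eps$.

Choose $a>\sup_E\varphi$, then $R>c$ with $\varphi>a+1$ on $\{\sigma\ge R\}$, and
then $\Lambda>|R|+2$ with $\Lambda(\varphi-a)<\sigma-1$ on $E$. For large $k$ the
last inequality holds for $\varphi_k$ too. Put
$\sigma'=\widetilde\max(\sigma,\Lambda(\varphi_k-a))$ on $\{\sigma<R+1\}$ and
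$\sigma'=\Lambda(\varphi_k-a)$ on $\{\sigma\ge R\}$. By b) there is a smooth
function $\chi$, equal to $1$ up to a point beyond $\sup_{\{\sigma\le R\}}\varphi$
and to $0$ near $+\infty$, such that
$\Lambda^{n-1}\int\chi'^2m_\varphi\,dt<\eps$. Let
$\gamma(s)=\int_s^\infty\chi'^2dt$. For large $k$ the function $\chi(\varphi_k)$
equals $1$ on $\{\sigma\le R\}$, and by Stokes' theorem its energy is
\[
\Lambda^{n-1}\int\gamma(\varphi_k)\MA(\varphi_k)\longrightarrow
\Lambda^{n-1}\int\gamma(\varphi)\MA(\varphi)
=\Lambda^{n-1}\int\chi'^2m_\varphi\,dt .
\]
The convergence holds because the supports lie in a fixed compact set and
$\gamma$ is locally a difference of convex increasing functions. This proves the
claim.

Apply the claim repeatedly with $\eps=1/j$. At each step take the new level $c$
larger than the old one by at least $1$, and so large that the new set $E$
contains the support of the last cutoff and the $j$-th member of a fixed
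exhaustion of $X$ by compact sets. The resulting sequence is stationary on
compact sets, and its limit is a recurrent exhaustion.
\end{proof}

\section{From subharmonic to plurisubharmonic functions}

In this section $n\ge2$, $\psi$ is a smooth strictly psh function on $X$, and
$\omega=dd^c\psi$. We write $|f|_N=|f|e^{-N\psi}$, where $N$ is a large integer.
The letters $C$ and $c$ denote positive constants that do not depend on $N$. Note
that $N\psi$ has bounded oscillation on sets of diameter $1/N$ in a compact part
of $X$.

\begin{lemma}\label{maps}
Let $E\subset X$ be compact. There is $b>0$ such that for every large $N$ one can
find a holomorphic map $f$ from a neighbourhood of $E$ to $\C^n$, a set $Z$ of at
most $N^C$ zeros of $f$, and disjoint neighbourhoods $W_p$, $p\in Z$, of diameter
at most $1/N$, with the following properties:

(i) on $E$, $f$ and its derivatives of order at most two are bounded by
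$N^be^{N\psi}$;

(ii) $|f|_N\ge N^{-b}$ on $E\setminus\bigcup W_p$;

(iii) $\zeta=e^{-N\psi(p)}f$ maps $W_p$ biholomorphically onto
$\{|\zeta|<N^{1-b}\}$, and this map and its inverse have Lipschitz constant at
most $N^b$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\C^\nu$. Let $U\supset E$ be a bounded pseudoconvex open set in
$\C^\nu$ on which a holomorphic retraction $\pi$ to $X$ is defined. By the
Ohsawa--Takegoshi theorem \cite{OT}, for each $x\in E$ there is $h\in O(U)$ with
$|h(x)|_N=1$ and $\int_U|h|^2e^{-2N\psi\circ\pi}\le C$. The mean value and Cauchy
inequalities on balls of radius $1/N$ bound $h$ and its first two derivatives by
$N^Ce^{N\psi}$ on a fixed neighbourhood of $E$. Hence we can select at most $N^C$
such functions $h_j$ with $\max_j|h_j|_N\ge1/2$ on $E$.

Let $f=\sum h_jL_j$, where the $L_j:\C^\nu\to\C^n$ are affine maps whose
coefficients are independent and uniformly distributed in the unit disc. The same
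kind of bounds hold for $f$. In particular
\[
Q=|f|_N+|df_1\wedge\dots\wedge df_n|\,e^{-nN\psi}
\]
is Lipschitz near $E$ with constant $N^C$. Fix $x\in E$ and $j$ with
$|h_j(x)|_N\ge1/2$. The $1$-jet of $L_j|_X$ at $x$ has a bounded density, and
multiplication by $e^{-N\psi(x)}h_j$ acts on jets with determinant bounded away
from zero. So the $1$-jet of $e^{-N\psi(x)}f$ at $x$ has a bounded density, and
its size is at most $N^C$. Since $|\det|^{-1}$ is locally integrable on matrices,
the probability that $Q(x)\le2\eps$ is at most $N^C\eps^{2n+1}$. Apply this at the
points of a net of mesh $\eps N^{-C}$, which has at most $N^C\eps^{-2n}$ points.
Taking for $\eps$ a sufficiently large negative power of $N$, we get an $f$ with
$Q\ge N^{-C}$ on $E$.

Let $x\in E$ satisfy $|f(x)|_N<N^{-b}$, with $b$ large. Then the differential of
$\xi=e^{-N\psi(x)}f$ at $x$ has an inverse of norm at most $N^C$. By the inverse
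function theorem there is a constant $a$, independent of $b$, such that $\xi$ maps
a neighbourhood $W'$ of $x$ of diameter at most $1/N$ biholomorphically onto the
ball with centre $\xi(x)$ and radius $N^{-a}$, with Lipschitz constant $N^a$ in
both directions. Take $b\ge a+3$. Then $W'$ contains exactly one zero $p$ of $f$.
Let $W_p$ be the component of $\{|f|<N^{1-b}e^{N\psi(p)}\}$ that contains $p$. It
lies in $W'$, contains $x$, and satisfies (iii). If another such set $W_q$ meets
$W_p$, then $|\xi|\le CN^{1-b}$ on the connected set $W_q$, so $W_q\subset W'$ and
$q=p$. Finally each $W_p$ contains a ball of radius $N^{-2b}$, which bounds the
number of these sets.
\end{proof}

The next two lemmas take place in $\C^n$. Let $B$ be a ball. For
$0\le\phi\in L^2(B)$, the problem $\MA(h)=\phi\,dV$, $h|_{\partial B}=0$ has a
continuous psh solution, and by \cite{CP} and \cite{AC}
\begin{equation}\label{known}
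\sup|h|\le C\|\phi\|_{L^2}^{1/n},\qquad
\operatorname{vol}\{h<-\delta\}\le C\exp\bigl(-c\,\delta\,\|\phi\|_{L^1}^{-1/n}\bigr).
\end{equation}
For a smooth positive right-hand side and smooth boundary values the solution is
smooth on $\overline B$ \cite{CKNS}.

\begin{lemma}\label{stab}
Let $\psi$, $u$ and $\Psi_N$ be smooth and strictly psh near $\overline B$, with
$|\Psi_N-\psi|\le N^{-1/2}$ and $\MA(\Psi_N)\le\exp(\log^5N)\,dV$. Let
$\theta=\MA(u)/\MA(\psi)$ and $\beta\in C_c^\infty(B)$, $0\le\beta\le1$. Let $v_N$
be the psh solution of
\[
\MA(v_N)=\mu_N:=(1-\beta)\MA(u)+\beta\theta\MA(\Psi_N),\qquad
v_N=u\ \text{ on }\partial B .
\]
Then $v_N\to u$ locally uniformly in $B$.
\end{lemma}

\begin{proof}
Write $v=v_N$. For a suitable constant $A$, the comparison principle gives
$u+A\Psi_N-C\le v\le\max u$. So $v$ is bounded independently of $N$. Put
$R_N=\sum_k(dd^c\Psi_N)^k\wedge(dd^c\psi)^{n-1-k}$. If $w$ is psh and $|w|\le C$,
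then
\begin{equation}\label{ibp}
\int w\,(\mu_N-\MA(u))=\int(\Psi_N-\psi)\,dd^c(\beta\theta w)\wedge R_N=O(N^{-1/2}),
\end{equation}
by the Cauchy--Schwarz and Chern--Levine--Nirenberg inequalities. Taking $w=u$ and
$w=v$, we get
\[
\int d(u-v)\wedge d^c(u-v)\wedge(dd^cu)^{n-1}
\le\int(u-v)(\MA(v)-\MA(u))\le CN^{-1/2}.
\]
Hence $\|u-v\|_{L^2}\le CN^{-1/4}$. By the mean value inequality,
$v\le u+o(1)$ on compact sets. Applying \eqref{ibp} to $\max(u,v)$ and to $v$, we
also get $\int(u-v)^+\mu_N\le CN^{-1/4}$.

For $\delta>0$ let $E_\delta=\{v<u-\delta\}$, and let $h_\delta$ solve
$\MA(h_\delta)=1_{E_\delta}\mu_N$ with zero boundary values. The comparison
principle on $E_\delta$ gives $v\ge u-\delta+h_\delta$ in $B$. Since
$\mu_N(E_\delta)\le CN^{-1/4}/\delta$ and $E_{2\delta}\subset\{h_\delta<-\delta\}$,
the second estimate in \eqref{known} gives
$\operatorname{vol}E_{2\delta}\le C\exp(-c_\delta N^{1/(4n)})$. So the density of
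$1_{E_{2\delta}}\mu_N$ tends to $0$ in $L^2$, and $h_{2\delta}\to0$ uniformly. Thus
$v\ge u-2\delta-o(1)$.
\end{proof}

\begin{lemma}\label{line}
For every $\eta>0$ there is $c>0$ such that the following holds for all large
$\lambda$. Let $V$ be continuous and psh near $\{|\zeta|\le e^{-\lambda}\}$, with
$|V|\le2^{\lambda/2}$. Put $M(t)=\max_{|\zeta|\le e^t}V$, and suppose that
\[
M(t)-M(t-\lambda)\ge(1+\eta)\lambda\qquad(\lambda-\lambda^2\le t\le-\lambda).
\]
Then there is $r_0\ge e^{-\lambda^2}$ such that every complex line through $0$,
outside a set of lines of invariant measure at most $e^{-c\lambda}$, contains a
circle $|\zeta|=r$, with $er_0<r<e^{-\lambda}/2$, on which
\[
V-\log r>M(\log r_0+1)-\log r_0 .
\]
\end{lemma}

\begin{proof}
The numbers $d_k=M(-k\lambda)-M(-(k+1)\lambda)$, $1\le k\le\lambda-1$, lie between
$\lambda$ and $2^{1+\lambda/2}$. Hence $d_{k-1}\le2d_k$ for some $k\ge2$. Put
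$t=-k\lambda$, $r_0=e^{t-\lambda}$ and $\Lambda=d_k/\lambda\ge1+\eta$. Since $M$ is
convex,
\[
M(t+2)\le M(t)+4\Lambda,\qquad M(t-\lambda+1)\le M(t-\lambda)+\Lambda .
\]
The psh function $Y(\xi)=(V(e^t\xi)-M(t+2))/(4\Lambda)$ is nonpositive for
$|\xi|<e^2$, and $\max_{|\xi|\le1}Y\ge-1$. By \cite[Theorem 4.4.5]{H},
$\int_{|\xi|<1}e^{-Y}dV\le C$. So the lines on whose unit disc $Y<-\Theta$ form a
set of measure at most $Ce^{-\Theta}$. On any other line, Cartan's minimum modulus
estimate \cite[Lecture 11]{Lv} gives a circle $|\xi|=r'\in[1,2]$ on which
$Y\ge-C_1\Theta$, with an absolute constant $C_1$. On the corresponding circle, of
radius $r=r'e^t$,
\[
V-\log r\ge M(t-\lambda)+\Lambda\lambda-4\Lambda C_1\Theta-t-1 .
\]
This exceeds $M(t-\lambda)+\Lambda-(t-\lambda)$ as soon as
$\Lambda(\lambda-1-4C_1\Theta)>\lambda+1$. That inequality holds for large
$\lambda$ if $\Theta$ is a small multiple of $\lambda$, depending on $\eta$.
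\end{proof}

Now fix an open set $\Omega\Subset X$, and let $E$ be a compact neighbourhood of
$\overline\Omega$. For a map $f$ as in Lemma~\ref{maps}, write $f=(F,f_n)$ with $F$
taking values in $\C^{n-1}$, and consider the tube
\[
T_N=\{x\in\Omega:\ |F(x)|_N<\exp(-N^{2/3})\}.
\]

\begin{proposition}\label{tube}
The maps $f$ can be chosen so that the following holds. If $g$ is strictly
$\omega$-subharmonic on an open set $G\subset\Omega$, and $G'\Subset G$ is open,
then for large $N$ there are continuous psh functions $g_N$ on $T_N\cap G'$ with
$\sup_{T_N\cap G'}|g_N-g|\to0$.
\end{proposition}

\begin{proof}
The conclusions of Lemma~\ref{maps} persist if $f$ is composed with a unitary
matrix. We choose these matrices at random, one for each $N$.

First let $B'\Subset B\Subset\Omega$ be coordinate balls, and let $q$ be strictly
$\omega$-subharmonic near $\overline B$. We show that, almost surely, $q$ can be
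approximated on $T_N\cap B'$. Since
$\MA(\psi+sq)=\omega^n+ns\,dd^cq\wedge\omega^{n-1}+O(s^2)$, there are $s,\eta>0$
such that $u=\psi+sq$ is strictly psh and $\MA(u)\ge(1+2\eta)^n\omega^n$ on
$\overline B$. Put $\lambda=\log^2N$, $\tau=e^{-\lambda^2}$ and
\[
\Psi_N=\frac1{2N}\log\bigl(|f|^2+\tau^2e^{2N\psi}\bigr).
\]
This function is smooth and strictly psh, and it does not depend on the unitary
matrix. By Lemma~\ref{maps}(i) it satisfies the hypotheses of Lemma~\ref{stab}. Let
$v=v_N$ be given by that lemma, with $\beta=1$ near $\overline{B'}$.

Suppose that $W_p$ meets $B'$. On $W_p$ we have
\[
\MA(v)\ge\MA((1+2\eta)\Psi_N),\qquad
N\Psi_N=N\psi(p)+\tfrac12\log(|\zeta|^2+\tau^2)+O(1).
\]
Regard $V=Nv$ as a function of $\zeta$. For $\lambda-\lambda^2\le t\le-\lambda$, the
comparison principle on $\{|\zeta|<e^t\}$ gives
$M(t-\lambda)\le M(t)-(1+2\eta)\lambda+O(1)$. So Lemma~\ref{line} applies. After the
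random rotation, its conclusion holds on the $\zeta_n$-axis for all these $p$,
except with probability at most $N^Ce^{-c\log^2N}$. These probabilities are
summable. By the Borel--Cantelli lemma, almost surely the conclusion holds for all
large $N$.

Let $\tilde v(x)=\max\{v(y):|y-x|\le e^{-\sqrt N}\}$, in the coordinates of $B$.
This function is continuous and psh, and it tends to $u$ uniformly near
$\overline{B'}$. Put
\[
w=s^{-1}\bigl(\tilde v-N^{-1}\log|f_n|\bigr).
\]
On the part of $T_N$ near $\overline{B'}$ where $|f|_N\ge c\tau$, we have
$c\tau/2\le|f_n|_N\le N^b$. There $w$ is psh and $w-q\to0$ uniformly. By
Lemma~\ref{maps}(ii) this covers everything except the sets
$T_N\cap W_p\cap\{|\zeta_n|<r_0\}$.

Write $\zeta=(\zeta',\zeta_n)$. On $T_N\cap W_p$ we have
$|\zeta'|\le C\exp(-N^{2/3})$ and $sNw=N\tilde v-\log|\zeta_n|-N\psi(p)$. By
Lemma~\ref{maps}(iii), a point of this set with $|\zeta_n|=r$ is within
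$e^{-\sqrt N}$ of $(0,\zeta_n)$, so $N\tilde v\ge V(0,\zeta_n)$ there. If instead
$|\zeta_n|=r_0$, the ball of radius $e^{-\sqrt N}$ about the point lies in
$\{|\zeta|\le er_0\}$, so $N\tilde v\le M(\log r_0+1)$. By Lemma~\ref{line} there is
therefore a constant $c_p$ such that, on $T_N\cap W_p$,
\[
w<c_p\ \text{ where }|\zeta_n|=r_0,\qquad w>c_p\ \text{ where }|\zeta_n|=r .
\]
In particular $c_p-q(p)\to0$, uniformly in $p$. In $T_N\cap W_p$ replace $w$ by
$c_p$ where $|\zeta_n|\le r_0$, and by $\max(w,c_p)$ where $r_0\le|\zeta_n|\le r$.
The resulting function $q_N$ is continuous and psh on $T_N\cap B'$, and
$q_N-q\to0$ uniformly.

Now fix a sequence of rotations for which this works for all triples $(B',B,q)$ in
which the balls have rational centres and radii in a countable atlas, and $q$ is a
real quadratic polynomial with rational coefficients. Given $g$, choose finitely
many such triples so that $B_i'\Subset G$, the function $g-q_i$ is strictly psh on
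$\overline{B_i'}$, and smaller balls $B_i''\Subset B_i'$ cover $\overline{G'}$. Take
$\beta_i\in C_c^\infty(B_i')$ with $0\le\beta_i\le1$ and $\beta_i=1$ on $B_i''$. For
small $\gamma>0$ the function $q_{i,N}+(g-q_i+\gamma\beta_i)$ is psh on
$T_N\cap B_i'$. At each point of $T_N\cap G'$, let $g_N$ be the largest of those of
these functions that are defined there. Once all $|q_{i,N}-q_i|<\gamma/2$, the
$i$-th function is never the largest outside $\supp\beta_i$. So $g_N$ is continuous
and psh, and $|g_N-g|\le2\gamma$. It remains to let $\gamma$ tend to $0$ slowly.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{key}
Let $n\ge2$, let $\psi$ be smooth and strictly psh on $X$, and let $G\Subset X$ be
open. Let $g$ be smooth near $\overline G$, with $g<\psi$ and
$dd^cg\wedge(dd^c\psi)^{n-1}>0$ on $\overline G$. Then there are continuous psh
functions $\rho_N$ on $G$ and numbers $\eps_N\to0$ such that
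\[
g-\eps_N\le\rho_N\le\psi+\eps_N,\qquad
\MA(\rho_N)\longrightarrow dd^cg\wedge(dd^c\psi)^{n-1}\ \text{ weakly on }G .
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{tube} with $\Omega\Supset G$. On $G$ put
\[
\rho_N=\max(N^{-1}\log|F|,\ g_N)\ \text{ in }T_N,\qquad
\rho_N=N^{-1}\log|F|\ \text{ outside }T_N .
\]
On $\partial T_N$ we have $N^{-1}\log|F|=\psi-N^{-1/3}$, and $\psi-g\ge c$ on $G$. So
for large $N$ the function $\rho_N$ is continuous and psh, and it has the stated
bounds.

The map $F$ has $n-1$ components, so $(dd^c\log|F|)^{n-1}=0$ where $F\ne0$. Hence
the closed positive current $S_N=(dd^c\rho_N)^{n-1}$ is supported in $T_N$, and
$\rho_N=g_N$ on its support. The $S_N$ have locally bounded mass. We show that
every weak limit $S$ of a subsequence equals $\omega^{n-1}$.

Let $q$ be strictly $\omega$-subharmonic on an open subset of $G$, and let
$\beta\ge0$ be a test function there. With $q_N$ from Proposition~\ref{tube},
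\[
\int\beta\,dd^cq\wedge S=\lim\int q_N\,dd^c\beta\wedge S_N\ge0 .
\]
A continuous real $(1,1)$-form $\alpha$ with $\alpha\wedge\omega^{n-1}>0$ locally
dominates $dd^cq$ for such a $q$, so $\alpha\wedge S\ge0$. Therefore
$\alpha\wedge S=0$ whenever $\alpha\wedge\omega^{n-1}=0$, and it remains to check
that $\omega\wedge S=\omega^n$.

The functions
\[
\Phi_N=\max(N^{-1}\log|f_n|,\ \psi-N^{-1/2}),\qquad
\Phi_N'=\max(N^{-1}\log|f|,\ \psi-N^{-1/2})
\]
tend to $\psi$ uniformly. So $dd^c\Phi_N\wedge S_N\to\omega\wedge S$ along the
subsequence, and $\MA(\Phi_N')\to\omega^n$. By Lemma~\ref{maps}(ii), both measures
are carried by $\bigcup W_p$. Each of them gives mass $N^{-n}$ to every
$W_p\subset G$. For the second, this is Stokes' theorem, because
$\Phi_N'=\psi(p)+N^{-1}\log|\zeta|$ near $\partial W_p$. For the first, put
$R=N^{1-b}/4$. Replace $\Phi_N$ by $\psi(p)+N^{-1}\log\max(|\zeta_n|,R)$, and then
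$\rho_N$ by $\psi(p)+N^{-1}\log\max(|\zeta'|,R)$. Each time, the set where the
function changes meets the support of the other factor in a relatively compact
subset of $W_p$. So the mass is unchanged, and at the end it is $N^{-n}$. As the
diameters of the $W_p$ tend to $0$, the two limits coincide.

Thus $S_N\to\omega^{n-1}$. For every test function $\beta$ on $G$,
\[
\int\beta\MA(\rho_N)=\int g_N\,dd^c\beta\wedge S_N\longrightarrow
\int g\,dd^c\beta\wedge\omega^{n-1}=\int\beta\,dd^cg\wedge\omega^{n-1}. \qedhere
\]
\end{proof}

\section{Special exhaustions and spaces of analytic functions}

In the three lemmas of this section $n\ge2$. We begin with the linear problem.

\begin{lemma}\label{linear}
Let $\sigma$ be a recurrent exhaustion, $c>\min\sigma$, $\delta>0$ and
$l>c+\delta$. There are a smooth strictly psh function $\psi\ge\sigma$, equal to
$\sigma$ on $\{\sigma\le c\}$, a number $R>l+1$, and a smooth function $g$ on
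$\{\sigma\le R\}$ such that:

(i) $\min(\sigma,c)-\delta\le g\le\psi+\delta$;

(ii) $g=1+\max_{\{\sigma\le l\}}\psi$ on $\{\sigma=R\}$;

(iii) $dd^cg\wedge(dd^c\psi)^{n-1}$ is nonnegative, with total mass at most
$m_\sigma(c+\delta)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be smooth and nondecreasing, equal to $0$ on $(-\infty,c]$ and to $1$
on $[c+\delta/2,\infty)$. For $A>0$ put $\chi_A(t)=t+A\int_{-\infty}^t\kappa$,
$\psi=\chi_A(\sigma)$ and $\omega=dd^c\psi$. On $\{\sigma>c+\delta/2\}$ we have
$\omega=(1+A)dd^c\sigma$, so $\omega$ is parabolic. Let
$\mu=(1-\kappa(\sigma))\MA(\sigma)$ and $\Sigma=\{\sigma=c+\delta\}$. For a large
regular value $R$ of $\sigma$, let $g$ be the solution of
\[
dd^cg\wedge\omega^{n-1}=\mu\ \text{ on }\{\sigma<R\}
\]
that is constant on $\{\sigma=R\}$ and satisfies $\min_\Sigma g=c$. Denote its
boundary value by $\Gamma(A,R)$. Then $g\le\Gamma(A,R)$, and (iii) holds.

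For any smooth function $h$ of one variable,
\[
dd^ch(\sigma)\wedge\omega^{n-1}
=d\bigl[h'(\sigma)\,\chi_A'(\sigma)^{n-1}\,d^c\sigma\wedge(dd^c\sigma)^{n-1}\bigr].
\]
Define $h_1,h_2$ by $h_1'=(\chi_A')^{1-n}$, $h_2'=(1-\kappa)(\chi_A')^{1-n}$, and
$h_i(t)=t$ for $t\le c$. Then
\[
dd^ch_2(\sigma)\wedge\omega^{n-1}\le\mu\le\MA(\sigma)=dd^ch_1(\sigma)\wedge\omega^{n-1}.
\]
By the maximum principle, on $\{\sigma\le c+\delta\}$ we have
\begin{equation}\label{sandwich}
h_1(\sigma)-h_1(c+\delta)+c\le g\le h_2(\sigma)-h_2(c+\delta)+\max_\Sigma g ,
\end{equation}
and on $\{c+\delta\le\sigma\le R\}$ we have $g\ge c$. This gives the lower bound in
(i).

It also shows that $g-c+\delta(1+A)^{1-n}$ is nonnegative on
$\{c+\delta/2<\sigma<R\}$. This function is harmonic there for the fixed metric
$dd^c\sigma$, and equals $\delta(1+A)^{1-n}$ at some point of $\Sigma$. The set
$\{\sigma>c+\delta/2\}$ is connected: it has no relatively compact component, and a
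Stein manifold of dimension at least two has one end. So Harnack's inequality gives
$g\le c+C(1+A)^{1-n}$ on $\{c+\delta\le\sigma\le l+1\}$, where $C$ depends neither
on $A$ nor on the large number $R$. Together with \eqref{sandwich}, this yields
$A_0$ such that
\begin{equation}\label{flat}
g\le\min(\sigma,c)+\delta\ \text{ on }\{\sigma\le l+1\}\qquad(A\ge A_0).
\end{equation}

Up to a constant factor, $\Gamma(A,R)-g$ is the Green potential of $\mu$ in
$\{\sigma<R\}$. By parabolicity, $\Gamma(A_0,R)\to\infty$ as $R\to\infty$. Fix $R$
with $\Gamma(A_0,R)>\chi_{A_0}(l)+1$. Since $g-h_1(\sigma)$ is superharmonic on
$\{\sigma<R\}$,
\[
\Gamma(A,R)\le c+h_1(R)-h_1(c+\delta)\longrightarrow c\qquad(A\to\infty).
\]
As $\Gamma$ is continuous in $A$, there is $A\ge A_0$ with
$\Gamma(A,R)=\chi_A(l)+1$. This is (ii). Where $\sigma\ge l+1$ we now have
$g\le\chi_A(l)+1\le\psi$. With \eqref{flat}, this completes (i).
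\end{proof}

\begin{lemma}\label{prolong}
Suppose that $X$ has a recurrent exhaustion. Let $\rho$ be a continuous psh
exhaustion, $L$ a compact set, and $0<\eps<\min(1,t-\min\rho)$. There are a
continuous psh exhaustion $\rho'$ and a number $t'>t+1$ such that:

(i) $\rho'=\rho$ on $\{\rho\le t-\eps\}$, and $\rho'>t-\eps$ elsewhere;

(ii) $L\subset\{\rho'<t'\}$;

(iii) $m_{\rho'}(t')\le m_\rho(t)+\eps$.
\end{lemma}

\begin{proof}
Write $m=m_\rho(t)$ and $a=\eps/4$. Choose $\gamma\in(0,1/4)$ with
$(1+\gamma)^nm<m+\eps/2$, and put
\[
\tilde\rho=\rho+\gamma(\rho-t+3a),\qquad\delta=\gamma a/10 .
\]
There is a recurrent exhaustion $\sigma$ such that
$\tilde\rho\le\sigma\le\tilde\rho+\delta$ on $\{\rho\le t\}$, $\sigma>t$ elsewhere,
and $m_\sigma(t-a/2)<m+\eps/2$. Indeed, by Dini's theorem and the weak convergence
of Monge--Amp\`ere measures, a late term of a smooth strictly psh sequence
decreasing to $\tilde\rho$ satisfies these inequalities. We then glue it, by a
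regularized maximum far from $\{\rho\le t\}$, to a steep affine function of the
given recurrent exhaustion.

Apply Lemma~\ref{linear} with $c=t-a$, and with $l>t+1$ so large that
$L\subset\{\sigma\le l\}$. Let $t'=\frac12+\max_{\{\sigma\le l\}}\psi$. Add to $g$ a
small positive multiple of $\psi$ and subtract a constant. This gives a strictly
$dd^c\psi$-subharmonic function $g_1$ with $g-3\delta\le g_1\le g-2\delta<\psi$, for
which $dd^cg_1\wedge(dd^c\psi)^{n-1}$ has total mass less than $m+\eps$. Choose
$l<R_1<R_2<R_3<R$ so that $g_1>t'+1/4$ on $\{R_1\le\sigma\le R\}$. Theorem~\ref{key},
applied to $g_1$, provides a continuous psh function $r$ on $\{\sigma<R_3\}$ with
\[
\min(\sigma,c)-5\delta\le r\le\psi+\delta,\qquad
r>t'\ \text{ on }\{\sigma\ge R_1\},\qquad
\int_{\{\sigma\le R_1\}}\MA(r)<m+\eps .
\]

On $\{\rho\le t-2a\}$ we have $\sigma\le c$, hence
$\tilde\rho-5\delta\le r\le\tilde\rho+2\delta$. So $r<\rho$ on $\{\rho\le t-4a\}$ and
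$r>\rho$ on $\{\rho=t-2a\}$. Also $r>t-4a$ on $\{\rho\ge t-2a\}$. Let
$r'=\max(\rho,r)$ on $\{\rho<t-2a\}$, and $r'=r$ on the rest of $\{\sigma<R_3\}$.
This function is continuous and psh, and satisfies (i) and (ii). It differs from $r$
only on a compact subset of $\{\sigma<R_1\}$, so it has the same mass as $r$ on
$\{\sigma\le R_1\}$. The set $\{r'\le t'\}$ is a compact subset of
$\{\sigma<R_1\}$. Hence, for large $\Lambda$, we may take
$\rho'=\max(r',\Lambda(\sigma-R_1))$ on $\{\sigma<R_2\}$ and
$\rho'=\Lambda(\sigma-R_1)$ elsewhere.
\end{proof}

Iterating this lemma gives a continuous exhaustion of finite mass. To make it
maximal, we remove the new mass after every step. Fix a closed coordinate ball
$K\subset X$. Let $\rho'\ge0$ be a continuous psh exhaustion vanishing on $K$, let
$t'>0$, and put $D'=\{\rho'<t'\}$. The \emph{sweeping} of $(\rho',t')$ is the
function $V$ that equals $\rho'$ outside $D'$ and
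\[
\sup\{v:\ v\text{ psh on }D',\ v\le t',\ v|_K\le0\}
\]
on $D'$. Since a ball is not thin at any of its points, $V$ is psh and vanishes on
$K$. Moreover $V\ge\rho'$, $\MA(V)=0$ on $D'\setminus K$, and $V<t'$ on the component
of $D'$ that contains $K$. It is also continuous. Indeed, if smooth psh functions
$V_k$ decrease to $V$ and $\delta>0$, then $V_k-\delta$ competes in the supremum for
large $k$, by Dini's argument. So the convergence is uniform on $D'$.

\begin{lemma}\label{sweep}
Let $\rho\ge0$ be a continuous psh exhaustion vanishing on $K$, and let $0<s<t$ and
$\delta>0$. The following holds for all sufficiently small $\eps>0$. Suppose that
$\rho'$ is a continuous psh exhaustion satisfying (i) of Lemma~\ref{prolong}, that
$t'>t$, and that $\int_{D'\setminus K}\MA(\rho')\le\eps$. Then the sweeping $V$ of
$(\rho',t')$ satisfies $V\le\rho+\delta$ on $\{\rho\le s\}$.
\end{lemma}

\begin{proof}
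Put $a=(t-s)/4$ and $D=\{\rho<s+3a\}$, and assume $\eps<a$. Suppose that
$V(p)>\rho(p)+\delta$ at a point $p$ with $\rho(p)\le s$. Let $B\subset\{\rho<s+a\}$
be a coordinate ball with centre $p$ on which $\rho$ oscillates by less than
$\delta/2$. Its size can be fixed in terms of $\rho$, $s$, $t$ and $\delta$. Let
$G=\{x\in B:V(x)>\rho(p)+\delta\}$.

We first bound $\capa(G,D)$ from above. Let $h$ be psh on $D$, with $-1\le h\le0$.
The function $w$ that equals $\max(\rho,s+2a+ah)$ on $D$ and $\rho'$ elsewhere is
psh, and $0\le w-\rho'\le t$. Fix $\theta\in(0,1)$ with
$(1-\theta)\delta/2>\theta t$, and put $V_\theta=(1-\theta)V+\theta(w-t)$. The set
$G'=\{\rho'<V_\theta\}$ is relatively compact in $D'$, misses $K$, and contains $G$.
By the comparison principle,
\[
(\theta a)^n\int_G\MA(h)\le\int_{G'}\MA(V_\theta)\le\int_{G'}\MA(\rho')\le\eps .
\]
Hence $\capa(G,D)\le(\theta a)^{-n}\eps$.

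On the other hand, by the maximum principle for $V$, every circle with centre $p$
that lies in $B$ and in a complex line meets $G$. The relative extremal function
$h_G$ of $G$ in $D$ is nonpositive, and equals $-1$ on $G$. The Beurling--Nevanlinna
theorem \cite[Theorem 4.5.6]{Ra}, applied on each line through $p$, gives
$h_G\le-c_0$ on the half ball $\frac12B$, with an absolute constant $c_0>0$. Thus
$h_G\le c_0h_{\frac12B}$, and $\capa(G,D)\ge c_0^n\capa(\frac12B,D)$. The right-hand
side has a positive lower bound that does not depend on $p$ or $\eps$. For small
$\eps$ this is a contradiction.
\end{proof}

For a sequence $\alpha_j\uparrow\infty$, the infinite type power series space
$\Lambda_\infty(\alpha)$ consists of the sequences $x$ for which all the norms
$|x|_k=\sum|x_j|e^{k\alpha_j}$ are finite. As in \cite{AS}, we say that $O(X)$ is
\emph{tamely isomorphic} to it if there are an exhaustion of $X$ by connected
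holomorphically convex compact sets $K_k\subset K_{k+1}^\circ$, an isomorphism
$T:\Lambda_\infty(\alpha)\to O(X)$ and an integer $A$ such that, for all $k$ and $x$,
\[
\sup_{K_k}|Tx|\le C_k|x|_{k+A},\qquad |x|_k\le C_k\sup_{K_{k+A}}|Tx| .
\]

\begin{theorem}\label{main}
For a Stein manifold $X$ the following are equivalent:

a) $X$ is $S$-parabolic;

b) $X$ has a locally bounded psh exhaustion $\varphi$ with
$\int^\infty dt/m_\varphi(t)=\infty$;

c) $X$ has a recurrent exhaustion;

d) $X$ is $S^*$-parabolic;

e) $O(X)$ is tamely isomorphic to an infinite type power series space.
\end{theorem}

\begin{proof}
The equivalence of d) and e) is the main theorem of \cite[Section 3]{AS}. Clearly d)
implies a), and a) $\Rightarrow$ b) $\Rightarrow$ c) is Proposition~\ref{easy}. We
prove that c) implies d). For $n=1$, c) says that $X$ is a parabolic Riemann surface,
and d) follows from the existence of an Evans--Selberg potential \cite{SN}.

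Let $n\ge2$, and let $K\subset L_1\subset L_2\subset\cdots$ be connected compact sets
whose interiors exhaust $X$. We construct continuous psh exhaustions $\rho_j\ge0$
vanishing on $K$, and numbers $t_j>1$, such that
\[
L_j\subset\{\rho_j<t_j\},\qquad\MA(\rho_j)=0\ \text{ on }\{\rho_j<t_j\}\setminus K .
\]
To start, sweep any nonnegative continuous psh exhaustion that vanishes on $K$, at a
large level $t_1$.

Given $\rho_j$ and $t_j$, choose $s\in(0,t_j)$ with $L_j\subset\{\rho_j\le s\}$. Let
$\eps<1$ be small enough for Lemma~\ref{sweep} with $\delta=2^{-j}$. Apply
Lemma~\ref{prolong} to $\rho_j$, $t_j$, $L_{j+1}$ and $\eps$, obtaining $\rho'$ and
$t_{j+1}=t'$. The whole mass $m_{\rho_j}(t_j)$ lies on $K$, and $\rho'=\rho_j$ near
$K$. So $\int_{D'\setminus K}\MA(\rho')\le\eps$. Let $\rho_{j+1}$ be the sweeping of
$(\rho',t')$. It has the required properties, and
\[
0\le\rho_{j+1}-\rho_j\le2^{-j}\ \text{ on }L_j,\qquad
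\rho_{j+1}\ge\min(\rho_j,t_j-1)\ \text{ on }X .
\]

The first inequality shows that $\rho_j$ converges locally uniformly to a continuous
psh function $\rho$, with $\MA(\rho)=0$ on $X\setminus K$. The second shows that
$\rho\ge\min(\rho_j,t_j-1)$ for every $j$. Since $t_j\to\infty$, $\rho$ is an
exhaustion.
\end{proof}

\section{Further classes of $S^*$-parabolic manifolds}

The conditions b) and c) are much easier to verify than maximality. We apply them to
three kinds of manifolds considered in \cite{AS}.

\medskip
\textbf{1. Exhaustions with slowly growing mass.}
Demailly \cite{D1} studied manifolds with a continuous psh exhaustion satisfying
$m_\varphi(t)=o(t)$, and showed that they are parabolic. Theorem~\ref{main} gives
more.

\begin{corollary}
If $X$ has a locally bounded psh exhaustion with $m_\varphi(t)=O(t\log t)$, then $X$
is $S^*$-parabolic.
\end{corollary}

\textbf{Example.} Condition b) cannot be weakened. Let $m$ be positive, continuous
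and nondecreasing on $[0,\infty)$, with $\int_0^\infty dt/m(t)<\infty$. Let $\chi$ be
the inverse of $t\mapsto-\int_t^\infty ds/m(s)$, extended by $0$ to the left. It is
convex and nondecreasing on $(-\infty,0)$, and
\[
\varphi=\max\bigl(\chi(\log|z_1|),\log|z_2|,\dots,\log|z_n|\bigr)
\]
is a continuous psh exhaustion of $\{|z_1|<1\}\times\C^{n-1}$. In logarithmic
coordinates, the gradient image of $\{\varphi<t\}$ is, up to a null set, the simplex
with vertices $0,m(t)e_1,e_2,\dots,e_n$. So $m_\varphi(t)=m(t)$ for $t>0$. Yet this
manifold is not even parabolic. The choice $m(t)=(1+t)^{3/2}$ shows in particular
that for $n\ge2$ the condition $\liminf m_\varphi(t)/t^n=0$, stated in Section~4 of
the arXiv version of \cite{AS} as a test for parabolicity, is not sufficient.

\medskip
\textbf{2. Submanifolds with slowly growing volume.}
Let $X$ be a closed submanifold of $\C^\nu$, and let
$v(r)=r^{-2n}\operatorname{vol}(X\cap\{|w|<r\})$ be its projective volume. The
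manifolds of Sibony and Wong \cite{SW} are those with $v(r)=O(\log r)$. Whether they
are $S^*$-parabolic is asked in \cite{AS}. For $\varphi=\log^+|w|$ and $t>0$, Stokes'
theorem shows that $m_\varphi(t)$ is a constant multiple of $v(e^t)$. Hence:

\begin{corollary}
If $\int^\infty dr/(r\,v(r))=\infty$, then $X$ is $S^*$-parabolic. In particular all
Sibony--Wong manifolds are $S^*$-parabolic.
\end{corollary}

\textbf{3. Complements of zero sets.}
It is proved in \cite{AS} that the complement of the zero set of a Weierstrass
polynomial is $S^*$-parabolic. Algebraic structure can be replaced by a growth
condition.

\begin{corollary}\label{zero}
Let $F\not\equiv0$ be entire on $\C^n$, with $\log\max_{|z|\le r}|F|\le C\log^2r$ for
large $r$. Then $X=\C^n\setminus\{F=0\}$ is $S^*$-parabolic.
\end{corollary}

\begin{proof}
Put $\tau=\frac12\log(1+|z|^2)$ and $w=\frac12\log(1+|F|^2)$. Then
$\sigma=\tau+w-\log|F|$ is a smooth strictly psh exhaustion of $X$, and $dd^c\sigma$
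extends to the K\"ahler form $\omega=dd^c\tau+dd^cw$ on $\C^n$. We have
$(dd^cw)^2=0$, $w\ge0$ and $\int\MA(\tau)=1$. So the Lelong--Jensen formula gives
\[
m(t):=\int_{\{\tau<t\}}dd^c\tau\wedge\omega^{n-1}
\le1+\frac{n-1}{t}\sup_{\{\tau<2t\}}w=O(t).
\]
The energy of a cutoff $\chi(\tau)$ is $\int\chi'^2m\,dt$, which can therefore be
made arbitrarily small. Thus $\omega$ is parabolic on $\C^n$. Subharmonic functions
that are bounded above extend across the polar set $\{F=0\}$, so $\omega$ is
parabolic on $X$ too.
\end{proof}

Exhaustions of this form cannot handle an arbitrary zero set.

\begin{proposition}\label{obst}
Let $Y$ be a Stein surface, $F\in O(Y)$ with $dF\ne0$ on $A=\{F=0\}$, and let $v$ be
smooth and strictly psh on $Y$. If $\sigma=v-\log|F|$ is a recurrent exhaustion of
$Y\setminus A$, then every component of $A$ is a parabolic Riemann surface.
\end{proposition}

\begin{proof}
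We may assume $\sigma\ge0$. The metric $\omega=dd^cv$ is parabolic on $Y$. Fix a test
function $\phi\ge0$ with $\int\phi\,\omega^2=1$. Let $\Omega$ run through an
exhausting sequence of smooth strictly pseudoconvex domains with boundary transversal
to $A$. Solve $dd^cu\wedge\omega=\phi\,\omega^2$ in $\Omega$, with $u=0$ on
$\partial\Omega$. Then $u\le0$, and
\[
I=\int_\Omega du\wedge d^cu\wedge\omega=-\int u\,\phi\,\omega^2\longrightarrow\infty .
\]
Since $dd^c\sigma=\omega-[A]$ on $Y$, Stokes' theorem gives
\[
I-\int_{A\cap\Omega}du\wedge d^cu
=\int_{\partial\Omega}\sigma\,d^cu\wedge dd^cu-\int_\Omega\sigma\,(dd^cu)^2 .
\]
The boundary integral is nonnegative because $\Omega$ is pseudoconvex. Also
$(dd^cu)^2\le\phi^2\omega^2$, by the inequality between the geometric and arithmetic
means of the two eigenvalues. Hence $\int_{A\cap\Omega}du\wedge d^cu\le I+C$. The
functions $-u/I$ have mean $1$ with respect to $\phi\,\omega^2$, and their energies
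and Laplacians tend to $0$. So they converge to $1$ locally uniformly. They vanish on
$\partial\Omega$, and their Dirichlet integrals on $A$ are at most
$(I+C)/I^2\to0$.
\end{proof}

\textbf{Remark.} Theorem~\ref{main} leaves only one of the three notions of
Definition~1 apart from the others, and it puts Problem~2 of \cite{AS} in the
following form.

\begin{problem}
Does every parabolic Stein manifold have a recurrent exhaustion?
\end{problem}

We have not been able to decide this, even for the complement of a properly embedded
disc in $\C^2$. Such discs exist \cite{Ste}, and their complements are parabolic.
Proposition~\ref{obst} excludes for them the exhaustions of the form used in
Corollary~\ref{zero}, but it says nothing about exhaustions that grow faster than
logarithmically near the disc.

\end{document}
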